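\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eh}{\varepsilon_h}

\begin{document}

\title{Threshold and lifetime of gravitational self-localization in quantum measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Newton-Schr\"odinger quantum mechanics, self-gravity has been proposed to keep a pointer from splitting during a measurement. For a rigid pointer driven by uniform, branch-dependent forces, we determine when and for how long it can do so, with no ansatz for the wave function. For a homogeneous sphere the threshold is a relative acceleration $15GM/32R^2$, whatever the weights of the two branches. Above it, every state splits in a time that stays bounded as $h=\hbar/\sqrt{GM^3R}\to0$. Below it, the longest survival time lies between $e^{c/h}$ and $e^{C/h}$. The binding is never permanent. For any number of branches with distinct forces, any strength of self-gravity and any initial state of finite variance, each branch ends up moving with its own acceleration and carrying its full weight.
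\end{abstract}

\maketitle

\section{INTRODUCTION}

A linear wave equation sends a pointer coupled to a superposition towards several positions at once. If gravity is a classical field generated by the mean mass density \cite{diosi,penrose}, these copies attract each other, and one may hope that the attraction keeps them together.

Geszti \cite{geszti} developed that hope into a measurement scenario with neither splitting nor collapse. Using a harmonic approximation, he argued that a body of density $\varrho_0$ and radius $R$ stays in one piece if the accelerations pulling it apart are much smaller than $G\varrho_0R$. He concluded that it then follows the Ehrenfest-averaged force with no limit on the time.

Later work has examined the foundations of the equation \cite{bahrami}, its center-of-mass (c.o.m.) form \cite{yang,giulini}, and its effect on Stern-Gerlach interferometers \cite{hatifi,gross1,gross2}. Closest to our subject, Sahoo, Vathsan and Qureshi \cite{sahoo} simulated a one-dimensional Stern-Gerlach experiment and found that a heavy enough packet follows a single averaged trajectory. These treatments of the splitting rest on approximations or on simulations over a finite time. Rigorous semiclassical wave-packet approximations for Hartree equations \cite{cao} reach times logarithmic in $1/\hbar$.

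Here we ask how long the \emph{exact} nonlinear dynamics can keep a pointer together. Theorem~\ref{th1} replaces the order-of-magnitude criterion by a sharp threshold. Its value is the one a force balance suggests. What needs proof is that the best possible lifetime changes there from bounded to exponentially long, and that it is never more than exponentially long. Theorem~\ref{th2} shows that in the end every pointer splits completely, however massive it is and however small the difference of the forces.

The linear counterpart of the last statement is the absence of bound states in a Stark field \cite{avron,hms}, where trapped states become shape resonances \cite{kameoka}. That theory concerns a fixed Hamiltonian. Our potential is generated by the unknown solution, and it may oscillate, move or break into fragments. To our knowledge, no such result has been available for it.

We first specify the self-interaction. We then set up the measurement model and prove the lifetime bounds, and follow them with numerical estimates. The question of permanence is settled last. The operator inequalities are derived in the Appendix.

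\section{THE SELF-ATTRACTION OF AN EXTENDED POINTER}

As in Refs.~\cite{diosi,geszti}, the pointer is a rigid body of mass density $\varrho$. Two copies displaced by $x$ have the mutual energy
\begin{equation}
W(x)=-G\iint\frac{\varrho(y)\varrho(y')}{|x+y-y'|}\,dy\,dy'=\int\hat W(k)e^{ik\cdot x}dk ,
\end{equation}
where $\hat W(k)=-G|\int\varrho\, e^{-ik\cdot y}dy|^2/2\pi^2k^2$. Throughout, the dimension $D\ge1$ is arbitrary, and we assume that $W$ is real and even, with
\begin{equation}\label{W}
\|W\|_*=\int(1+k^2)|\hat W(k)|\,dk<\infty .
\end{equation}
Then $W$ is of class $C^2$, and $W$ and $\nabla W$ vanish at infinity. Condition (\ref{W}) holds for every body with $\varrho\in L^1\cap L^2$. It still holds if a Yukawa force of any strength is added to gravity, and it holds for the softened one-dimensional kernel of Ref.~\cite{sahoo}. The largest attraction between two copies is $F_c=\|\nabla W\|_\infty$.

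We call $W$ \emph{simple} if it is radial, $\hat W\le0$, and, in a suitable unit of length, $W''(r)>0$ for $0\le r<1$ and $W'(1)=F_c$. This is needed only for the lower bound on the lifetime.

A homogeneous sphere is simple. In units $G=M=R=1$ its kernel is $-1/r$ for $r\ge2$, and for $r\le2$ (see, e.g., Ref.~\cite{gross2})
\begin{equation}
W=-\tfrac65+\tfrac12r^2-\tfrac3{16}r^3+\tfrac1{160}r^5,\qquad
W''=\tfrac18(1-r)(8-r-r^2).
\end{equation}
Hence $W'$ peaks at $r=1$. The critical force and the dimensionless Planck constant are
\begin{equation}\label{sphere}
F_c=\frac{15}{32}\frac{GM^2}{R^2},\qquad h=\frac{\hbar}{\sqrt{GM^3R}} .
\end{equation}

\section{MEASUREMENT BY BRANCH-DEPENDENT FORCES}

\subsection{The classicality criterion}

The state of object and pointer is $\sum_{j=1}^Nc_j|j\rangle\psi_j$, with normalized $\psi_j$. In branch $j$ the pointer feels a constant force $F_j$. With $M=1$, $u_j=c_j\psi_j$ and $p=-ih\nabla$, the c.o.m. equation is
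\begin{equation}\label{NS}
ih\,\partial_tu_j=\bigl(\tfrac12p^2+V-F_j\cdot x\bigr)u_j,\qquad
V=W*n,\qquad n=\sum_jn_j,\quad n_j=|u_j|^2 .
\end{equation}
The nonlinearity is locally Lipschitz in $L^2$ and each $\|u_j\|$ is conserved. Thus Eq.~(\ref{NS}) defines a global flow $S_t$, which we also use for $\|u\|<1$. Passing to a frame with origin $X(t)$ replaces $F_j$ by $F_j-\ddot X$.

By the \emph{linear equation} we mean Eq.~(\ref{NS}) with $V(t)$ taken from a given solution. Since $\|V\|_*\le\|W\|_*$, it preserves $H^1$ and $H^2$, and within these spaces the finiteness of $\|xu\|$. All forces are bounded by $K=\max_j|F_j|+F_c$. The averaged force is $\bar F=\sum_j\|u_j\|^2F_j/\|u\|^2$.

A classical pointer should have a position and a velocity. We call a normalized state \emph{unsplit} if, for some $y$ and $q$,
\begin{equation}\label{unsplit}
\|1_{|x-y|>L}\,u\|\le\delta,\qquad\|1_{|p-q|>L}\,u\|\le\delta .
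\end{equation}
The centers $y,q$ may depend on time in any way. Let $T_*$ be the supremum of the times $T$ for which some solution with the given $|c_j|$ is unsplit throughout $[0,T]$.

\begin{theorem}\label{th1}
Take two branches with $c_\pm\ne0$ and $F=|F_+-F_-|>0$, and fix $L\ge1$. For each sufficiently small $\delta>0$ there are $c,C>0$ such that, for all small $h$:

(a) If $F>F_c$, then $T_*\le C$.

(b) In every case, $T_*\le e^{C/h}$.

(c) If $F<F_c$ and $W$ is simple, then $T_*\ge e^{c/h}$. Up to that time, one unsplit solution satisfies $\|n(t,\cdot)-n(0,\cdot-\bar Ft^2/2)\|_{L^1}\le e^{-c/h}$.
\end{theorem}

In the rest of this section $h\le1$, and $c,C$ denote positive constants independent of $h$.

\subsection{Motion under the averaged force}

Ehrenfest's theorem concerns mean values, which may be dominated by the tails that Eq.~(\ref{unsplit}) allows. We need a version for the bulk of the packet. For a normalized solution $\psi$ of the linear equation, define $X_\psi$ by
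\[
\ddot X_\psi=\sum_j\langle\psi_j,(F_j-\nabla V)\psi_j\rangle,\qquad X_\psi(0)=\dot X_\psi(0)=0,
\]
where $\psi_j$ denotes the $j$th component. For $\psi=u/\|u\|$ the self-forces cancel because $W$ is even, so $X_\psi=\bar Ft^2/2$.

\begin{lemma}\label{track}
Let $v$ be a unit vector with $\|v-\psi(0)\|\le\epsilon\le1/4$, $\|(x-y_0)v\|\le\Lambda$ and $\|(p-q_0)v\|\le\Lambda$. If $\|1_{|x-y|>L}\psi(t)\|\le\epsilon$, then
\begin{equation}
|y-y_0-q_0t-X_\psi(t)|\le L+2\Lambda(1+|t|)+3K\epsilon t^2 .
\end{equation}
\end{lemma}

\emph{Proof.} Evolve $v$ by the linear equation, and regard $Y=x-y_0-q_0t$ as a random variable with density $|v(t)|^2$. The Heisenberg equations give
\begin{equation}\label{heis}
\|(p-q_0)v(t)\|\le\Lambda+K|t|,\qquad
\sigma:=\|Yv(t)\|\le\Lambda(1+|t|)+Kt^2/2 .
\end{equation}
The mean forces in $v$ and $\psi$ differ by at most $2K\epsilon$, so $|\langle Y\rangle-X_\psi|\le\Lambda(1+|t|)+K\epsilon t^2$. The complement of the ball $|x-y|\le L$ has probability at most $4\epsilon^2\le1/4$. By the Schwarz inequality, conditioning on the ball changes $\langle Y\rangle$ by at most $8\epsilon\sigma/3$. The conditional mean lies within $L$ of $y-y_0-q_0t$. Adding the three errors proves the claim. $\square$

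Let $u$ be unsplit on $[0,T]$, and put $\delta'=\delta/\min|c_\pm|$. Take for $\psi$ either $u$ or one normalized branch. At a starting time $t$, cut $\psi$ off sharply to $|p-q(t)|\le L$. Then multiply it by a radial function falling linearly from 1 to 0 between $|x-y(t)|=L$ and $2L$, and normalize. This gives a vector $v$ with $\epsilon=4\delta'$ and $\Lambda=4L$. Hence, for $t,t+\tau\in[0,T]$,
\begin{equation}\label{path}
|y(t+\tau)-y(t)-\tau q(t)-X_\psi(\tau)|\le r(\tau):=9L(1+|\tau|)+12K\delta'\tau^2,
\end{equation}
with $X_\psi$ started at time $t$.

\emph{Proof of part (a).} The mean forces in the two normalized branches are $F_\pm\mp|c_\mp|^2I$, where
\[
I=\iint\nabla W(x-x')|\psi_+(x)|^2|\psi_-(x')|^2dx\,dx',\qquad|I|\le F_c .
\]
Their difference is $F_+-F_--I$. Applying Eq.~(\ref{path}) to both branches gives $(F-F_c)T^2/2\le2r(T)$. If $96K\delta'\le F-F_c$, then $T^2\le72L(1+T)/(F-F_c)$, which bounds $T$. $\square$

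\subsection{Leakage from an unsplit pointer}

In the frame of an unsplit pointer, each branch sits in a tilted well of finite depth, so it should leak. To prove this for a time-dependent well we construct a bounded quantity that can only grow. It combines the growth of momentum in a Stark field with an exponential weight of Carleman type, as used for unique continuation \cite{kpv} and for resolvent bounds \cite{burq}.

Let $\xi$ be a Cartesian coordinate, $P=-ih\partial_\xi$, and $F_\xi(t)$ the $\xi$-component of the uniform force on branch $j$. For $\kappa>0$ define
\begin{equation}
\theta=\arctan(P/\kappa),\qquad s=\sqrt{\theta'(P)}=\sqrt{\kappa/(\kappa^2+P^2)},\qquad\Omega=P\theta\ge0 .
\end{equation}
Let $b(\xi)\ge0$ vanish for large $\xi$, with $b'\in C_c^\infty$. Put
\begin{equation}
\beta=b^2,\qquad m=\exp\Bigl(-\frac1h\int_\xi^\infty\beta\Bigr)\le1,\qquad f=mu_j,\qquad Q=\langle f,\theta f\rangle .
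\end{equation}
Then $|Q|\le\frac\pi2\|f\|^2$. Write $[g]_r=\int|k_\xi|^r|\hat g(k)|dk$. For a step-like $g(\xi)$, $ik\hat g$ is understood as the transform of $g'$.

\begin{lemma}\label{comm}
For $g=V$, and for real $g(\xi)$ with $g'\in C_c^\infty$,
\begin{equation}\label{c1}
\frac ih[g,\theta]=-s(\partial_\xi g+R_g)s,\qquad\|R_g\|\le\frac h\kappa[g]_2 .
\end{equation}
For the latter functions also
\begin{equation}\label{c2}
\|gf\|^2\le\kappa\Bigl(\|g\|_\infty+\frac h\kappa\|g'\|_\infty\Bigr)^2\|sf\|^2+\frac1\kappa\langle gf,\Omega gf\rangle .
\end{equation}
With $U=(\beta^2+h\beta')/2$ and $e_b=\frac h\kappa[U]_2+8h\bigl([b]_1+\frac{h^2}{\kappa^2}[b]_3\bigr)^2$,
\begin{equation}\label{c3}
\dot Q\ge\langle sf,(F_\xi+U'-e_b)sf\rangle+\frac2h\langle bf,\Omega bf\rangle+\frac ih\langle f,[V,\theta]f\rangle .
\end{equation}
\end{lemma}

The proof is in the Appendix. Equation (\ref{c3}) is meant for solutions of the linear equation in $H^2$ with finite variance. We use only time-integrated consequences with bounded forms on both sides, and these extend to $L^2$ by density.

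\emph{Proof of part (b).} Take the $\xi$ axis along $F_+-\bar F$, a vector of length $\Delta=|c_-|^2F>0$. Fix $\tau$ large and then $\delta$ small, so that $2r(\tau)\le\Delta\tau^2/4$. On $[2\tau,T-2\tau]$ define the smoothed path
\[
X(t)=\sum_k y(k\tau)B(t/\tau-k),
\]
where $B$ is the cubic B-spline supported in $[-2,2]$. Then $\tau^2\ddot X$ is a convex combination of second differences of the $y(k\tau)$. Also, the coefficients $B(t/\tau-k)$ are nonnegative and reproduce affine functions. Equation (\ref{path}) with $\psi=u$ therefore gives
\[
|\ddot X-\bar F|\le\Delta/4,\qquad|X(t)-y(t)|\le r(2\tau)+2K\tau^2 .
\]

In the frame $X(t)$, the branch $j=+$ has $F_\xi\ge3\Delta/4$, and all but a weight $\delta^2$ of $n$ lies in a fixed ball. Since $\nabla W$ vanishes at infinity, for small $\delta$ there is a slab $|\xi|\le L'$ that contains this ball and outside which $|\nabla V|\le\Delta/4$.

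Choose $b\in C_c^\infty$, independent of $h$, with $b\ge1$ and $\beta\beta'\ge K$ in the slab, and with $\beta\beta'\ge-\Delta/4$ everywhere. For this, let $b$ rise until just beyond the slab and then fall slowly enough. We have $F_\xi+\beta\beta'-\partial_\xi V\ge\Delta/4$ everywhere. With $\kappa=1$ and $h$ small, Lemma~\ref{comm} yields
\[
\dot Q\ge(\Delta/4-Ch)\|sf\|^2+\frac2h\langle bf,\Omega bf\rangle\ge c\|bf\|^2\ge c\,e^{-C/h}\bigl(|c_+|^2-\delta^2\bigr).
\]
As $|Q|\le\pi/2$, it follows that $T\le4\tau+Ce^{C/h}$. $\square$

\subsection{A long-lived state below threshold}

We now prove part (c). The energy is unbounded below, so it cannot serve directly as a Lyapunov function. We construct a stable state for a confining kernel and transfer its stability to the true equation. The symbol $\eh$ stands for any quantity bounded by $Ce^{-c/h}$, so it absorbs powers of $1/h$.

\emph{The state.} Work in the frame where $\bar F=0$, so that $F_\pm=\pm|c_\mp|^2F\mathbf e$ for a unit vector $\mathbf e$. Let $r_F<1$ solve $W'(r_F)=F$, and fix $r_0\in(r_F,1)$. Define a radial $C^2$ kernel by $\tilde W=W$ for $r\le r_0$ and $\tilde W''=W''(r_0)$ for $r\ge r_0$. Its Hessian is bounded, and bounded below by some $\omega^2>0$. For $\|u_\pm\|=|c_\pm|$ the corresponding energy is
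\[
\tilde E=\tfrac12\|pu\|^2+\tfrac12\sum_j\iint\tilde W(x-x')n_j(x)n_j(x')
+\iint\bigl[\tilde W(x-x')-F\mathbf e\cdot(x-x')\bigr]n_+(x)n_-(x') .
\]
Let $E_0$ be its potential part for two point masses separated by $r_F\mathbf e$. Convexity gives
\begin{equation}
\tilde E-E_0\ge\tfrac12\|pu\|^2+\tfrac12\omega^2\iint|x-x'-r_F\mathbf e|^2n_+(x)n_-(x') .
\end{equation}
With the c.o.m. at the origin, this controls the second moments of $x$ and $p$. By compactness and Fatou's lemma, a minimizer $\phi=(\phi_+,\phi_-)$ exists. We take it nonnegative and centered. Gaussian trial states give $\tilde E(\phi)\le E_0+Ch$. Thus $\|p\phi\|=O(\sqrt h)$, and the branches have mean positions $\pm|c_\mp|^2r_F\mathbf e+O(\sqrt h)$.

Put $n^0=\phi_+^2+\phi_-^2$. As a nonnegative eigenfunction, $\phi_j$ is the ground state of $\frac12p^2+\tilde W*n^0-F_j\cdot x$, with an eigenvalue $\mu_j$. Let $\tilde H$ be the direct sum of these two operators, each shifted by $-\mu_j$. Let $\Pi$ project onto its two-dimensional kernel.

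We use two results of Brascamp and Lieb \cite{bl}. If a potential has Hessian at least $\omega^2$, its ground-state density is $e^{-\omega x^2/h}$ times a log-concave function. Every probability density of this form obeys $\mathrm{Var}\,g\le(h/2\omega)\langle|\nabla g|^2\rangle$. This inequality gives the gap $\tilde H\ge h\omega\,\Pi^\perp$. Applied to exponentially tilted densities, it also bounds the weight of $\phi_j^2$ at distance greater than $r$ from its mean by $Ce^{-cr^2/h}$. Since $r_F<r_0$,
\begin{equation}\label{tail}
\iint|(\tilde W-W)(x-x')|^4n^0(x)n^0(x')\le\eh .
\end{equation}
By Jensen's inequality, $Z=(\tilde W-W)*n^0$ satisfies $\|Z\phi\|+\|Z^2\phi\|\le\eh$.

The true linear operator is the Stark Hamiltonian $H=\tilde H-Z$, which is self-adjoint on its maximal domain. We have $\|H\Pi\|\le\eh$. Hence $A=\Pi^\perp H\Pi^\perp$ is self-adjoint, with $\|A-H\|\le\eh$.

\emph{Positivity.} Define the bounded operator
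\[
(\mathcal Ta)(k)=\sqrt{2|\hat W(k)|}\int e^{-ik\cdot x}\sum_j\phi_ja_j\,dx .
\]
Since $\hat W\le0$, we have $\mathcal T^*\mathcal Ta=-2\phi\,W*\sum_j\phi_ja_j$. The second variation of $\tilde E$ at $\phi$ is nonnegative. By Eq.~(\ref{tail}), replacing $\tilde W$ by $W$ in its nonlocal term changes that term by $\eh$ in Hilbert-Schmidt norm. Together with the gap, this gives
\begin{equation}\label{second}
\|\mathcal Ta\|^2\le(1+\eh)\langle a,\tilde Ha\rangle\qquad(\Pi a=0).
\end{equation}

Put $\lambda=h\omega/4$, and split $\Pi^\perp=\Pi_<+\Pi_>$ according to $A<\lambda$ or $A\ge\lambda$. For a unit vector $\sigma$, let $z=\Pi^\perp\mathcal T^*\sigma$ and $z_\tau=e^{-\tau\tilde H}z$. Because $\hat W\in L^1$, we have $|z_j|\le C\phi_j$ pointwise. The semigroup preserves positivity and fixes $\phi$, so $z_\tau$ obeys the same bound. Also $\|z_\tau\|\le Ce^{-4\lambda\tau}$. From $\|Zz_\tau\|^2\le\|Z^2z_\tau\|\|z_\tau\|$ we obtain
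\begin{equation}\label{heat}
\|(A-\tilde H)z_\tau\|\le\eh e^{-2\lambda\tau}.
\end{equation}

The vector $e^{\tau A}\Pi_<z_\tau$ tends to zero as $\tau\to\infty$. Its derivative $e^{\tau A}\Pi_<(A-\tilde H)z_\tau$ has norm at most $\eh e^{-\lambda\tau}$. Hence $\|\Pi_<z\|\le\eh$.

Integrating Eq.~(\ref{heat}) gives $\|A\tilde H^{-1}z-z\|\le\eh$. Therefore
\[
\langle z,A^{-1}\Pi_>z\rangle\le\langle z,\tilde H^{-1}z\rangle+\eh\le1+\eh,
\]
where the last step is the adjoint form of Eq.~(\ref{second}). Since $\sigma$ was arbitrary, there is a number $0\le\epsilon_1\le\eh$ such that
\begin{equation}\label{pos}
\|\mathcal T\Pi_<\|\le\eh,\qquad\Pi_>\mathcal T^*\mathcal T\Pi_>\le(1+\epsilon_1)A\Pi_> .
\end{equation}

\emph{Linear stability.} Set $\mathcal K=(1+\epsilon_1)^{-1}(1-\Pi_<)\mathcal T^*\mathcal T(1-\Pi_<)$. Write $u_j=e^{-i\mu_jt/h}(\phi_j+\eta_j)$, with $\eta(0)=0$. Equation (\ref{NS}) becomes
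\begin{equation}\label{eta}
ih\dot\eta=A\eta-\mathcal K\,\mathrm{Re}\,\eta+O(\eh+\|\eta\|^2),
\end{equation}
with the error measured in $L^2$. The operators $A$ and $\mathcal K$ are real. For $\eta=a+ia'$ the linear part reads
\[
h\dot a=Aa',\qquad h\dot a'=-(A-\mathcal K)a .
\]

First compress this system to the range of $\Pi_>$. It conserves $\mathcal E=\langle a',Aa'\rangle+\langle a,(A-\mathcal K)a\rangle\le\|A^{1/2}\eta(0)\|^2$, and both terms are nonnegative by Eq.~(\ref{pos}). Consequently
\[
\|A^{-1/2}a(t)\|\le\lambda^{-1}\|A^{1/2}a(0)\|+\frac{|t|}h\sqrt{\mathcal E},\qquad
\|A^{1/2}a\|^2\le\mathcal E+C\|A^{1/2}a\|\,\|A^{-1/2}a\| .
\]
Thus $\|A^{1/2}\eta\|$ grows by at most a factor $C(1+|t|)/h$. The flow preserves the symplectic form $\mathrm{Im}\langle\cdot,\cdot\rangle$, so by duality the same bound holds for $\|A^{-1/2}\eta\|$. By interpolation it holds for $\|\eta\|$.

The full linear system is triangular. The part $\Pi_<\eta$ evolves unitarily. The part $\Pi a$ is constant and acts as a source for $\Pi_>\eta$. Finally, $\Pi a'$ is the time integral of $\Pi\mathcal Ka/h$. The full linear flow therefore has norm at most $C((1+|t|)/h)^3$.

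\emph{Nonlinear stability.} Duhamel's formula for Eq.~(\ref{eta}) now gives, for some fixed $c_1>0$,
\[
\|\eta(t)\|\le C\Bigl(\frac{1+t}h\Bigr)^4\Bigl(e^{-2c_1/h}+\sup_{[0,t]}\|\eta\|^2\Bigr).
\]
By continuity, $\|\eta(t)\|\le e^{-c_1/h}$ for $0\le t\le e^{c_1/5h}$ and small $h$. The state $\phi$ satisfies Eq.~(\ref{unsplit}) with $y=q=0$ and tolerance $O(\sqrt h)$. Returning to the original frame proves part (c). $\square$

\section{NUMERICAL ESTIMATES}

For a homogeneous sphere, the threshold (\ref{sphere}) corresponds to the relative acceleration
\begin{equation}
a_c=\frac{F_c}M=\frac{5\pi}8\,G\varrho_0R .
\end{equation}
The strong inequality $a\ll G\varrho_0R$ of Ref.~\cite{geszti} is thus replaced by $a<a_c$.

For $\varrho_0=10^4\,\mathrm{kg/m^3}$ and $R=1\,$mm one finds $a_c\approx1.3\,\mathrm{nm/s^2}$. The unit of time $\sqrt{R^3/GM}$ is about $600\,$s, and $h\approx1.5\times10^{-21}$. Since $h\propto R^{-5}$, it reaches unity only near $R=70\,$nm. We have not evaluated $c$ and $C$, so these figures only indicate the scales involved. They suggest that tunneling is negligible for a macroscopic pointer well below threshold, while it may matter for the nanoparticles considered in Ref.~\cite{sahoo}.

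\section{THE PERMANENCE ISSUE}

Theorem~\ref{th1} shows that a small weight must eventually leave the pointer. A bound remnant containing several branches might still survive, or the fragments might recombine. Now we exclude this, at every value of $h$.

\begin{theorem}\label{th2}
Let $h>0$ and $N$ be arbitrary, let $W$ satisfy Eq.~(\ref{W}), and let the $F_j$ be pairwise distinct. For $j\ne k$ and every $r>0$,
\begin{equation}\label{overlap}
\lim_{T\to\infty}\ \sup_{\|u(0)\|\le1}\ \frac1T\int_0^Tdt\iint_{|x-x'|\le r}n_j(t,x)\,n_k(t,x')\,dx\,dx'=0 .
\end{equation}
If $\|xu(0)\|$ and $\|pu(0)\|$ are finite, then for every $j$, as $t\to\infty$,
\begin{equation}\label{split}
\|(p-F_jt)u_j(t)\|=o(t),\qquad\|(x-F_jt^2/2)u_j(t)\|=o(t^2).
\end{equation}
\end{theorem}

The proof follows the compactness and rigidity strategy of nonlinear wave theory \cite{mm}. Its averaging step adapts two ideas from probability: compactification modulo translations \cite{mv} and mass transport \cite{al}. From here on $h$ is fixed, and constants may depend on it.

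\subsection{No branch is dragged against its force forever}

\begin{lemma}\label{rigid}
Suppose that, in some uniformly accelerated frame, branch $j$ has $F_\xi>0$, and that $\int_{\xi>a}n(t)\,dx\to0$ as $t\to\pm\infty$ for every $a$. Then $u_j=0$.
\end{lemma}

\emph{Proof.} Put
\[
W_0=\|W\|_*+1,\qquad\kappa=\frac{hF_\xi}{20W_0},\qquad\beta_0=\frac{5W_0}{2\kappa},\qquad\epsilon=\frac{F_\xi}{4(1+h/\kappa)} .
\]
Choose a real $W_1\in C_c^\infty$ with $\|W-W_1\|_*\le\min(1,\epsilon/2)$. By the hypothesis and continuity in time, there is $a_0$ with $\int_{\xi>a_0}n\le\epsilon/2W_0$ for all $t$. Write $V=V_1+V_2$, with $V_1=W_1*(n1_{\xi\le a_0})$. Then $|V_1|\le W_0$ and $\|V_2\|_*\le\epsilon$, and $V_1$ is supported in a fixed half-space $\xi\le a$.

Let $\chi=\chi_0((\xi-a)/\ell)$, where $\chi_0$ is a smooth step falling from 1 to 0 on $[0,1]$. Apply Lemma~\ref{comm} with $b=\sqrt{\beta_0}\chi$. As $\ell\to\infty$, both $\|U'\|_\infty$ and $e_b$ tend to zero, and Eq.~(\ref{c1}) gives $\|[\chi,\theta]f\|=o(1)\|sf\|$.

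By Eq.~(\ref{c1}), the contribution of $V_2$ to Eq.~(\ref{c3}) has modulus at most $\frac14F_\xi\|sf\|^2$. For $V_1=\chi V_1\chi$ we use Eq.~(\ref{c2}):
\begin{align*}
\frac1h|\langle f,[V_1,\theta]f\rangle|
&\le\frac{2W_0}h\|\chi f\|\Bigl(\frac\pi2\|\chi f\|+\|[\chi,\theta]f\|\Bigr)
\le\frac{5W_0}h\|\chi f\|^2+o(1)\|sf\|^2\\
&\le\bigl(\tfrac14F_\xi+o(1)\bigr)\|sf\|^2+\frac2h\langle bf,\Omega bf\rangle .
\end{align*}
For large $\ell$ it follows that $\dot Q\ge\frac14F_\xi\|sf\|^2$ at all times. Since $m\to0$ as $\xi\to-\infty$, the hypothesis gives $\|f\|\to0$, and hence $Q\to0$, in both directions of time. So $sf=0$, and $u_j=0$. $\square$

\subsection{A recurrent state has only one branch}

Let $\mathcal A_{L,\epsilon}$ be the set of $u\neq0$ such that $\|1_{|x-y|>L}u\|<\epsilon\|u\|$ for some $y$. Call $u$ \emph{recurrent} if for every $\epsilon>0$ there is an $L$ such that $S_tu\in\mathcal A_{L,\epsilon}$ on a set of integer times with positive limiting frequency, both as $t\to\infty$ and as $t\to-\infty$.

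\begin{lemma}\label{rec}
A recurrent state with $\|u\|\le1$ has only one nonzero component.
\end{lemma}

\emph{Proof.} Fix $\epsilon\le1/4$, and take a Schwartz unit vector $v$ within $\epsilon$ of $\psi=u/\|u\|$. For large $|t|$ there is a return time $t'$ with $t'-t=o(|t|)$. By Lemma~\ref{track}, $v(t')$ has weight at most $4\epsilon^2$ outside the ball of radius $4K\epsilon t^2$ about $\bar Ft^2/2$.

By the continuity equation and Eq.~(\ref{heis}), the mean of a function with Lipschitz constant $1/K\epsilon t^2$ changes by $o(1)$ between $t'$ and $t$. Hence
\[
\|1_{|x-\bar Ft^2/2|>5K\epsilon t^2}\,\psi(t)\|\le3\epsilon+o(1).
\]
Thus $x/t^2\to\bar F/2$ in probability as $t\to\pm\infty$.

If two components were nonzero, one of them would have $F_j\ne\bar F$. Take $\xi$ along $F_j-\bar F$, and use the frame $X=(F_j+\bar F)t^2/4$. There $F_\xi>0$, while all the weight runs off to $\xi=-\infty$ in both directions of time. This contradicts Lemma~\ref{rigid}. $\square$

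\subsection{Long-time averages are carried by recurrent states}

Let $\mathcal B$ be the closed unit ball of $L^2(\mathbb R^D;\mathbb C^N)$ with the weak topology. It is a compact metric space, and $\mathcal B_0=\mathcal B\setminus\{0\}$ is locally compact.

\emph{Weak continuity.} If $u^l\to u$ in $\mathcal B$, then $S_tu^l\to S_tu$ weakly for each $t$, and strongly in $L^2_{\rm loc}(dt\,dx)$. To see this, use the local smoothing estimate \cite{cs}:
\[
\int_I\|\chi e^{-itp^2/2h}v\|^2_{H^{1/2}}dt\le C\|v\|^2\qquad(I\text{ bounded},\ \chi\in C_c^\infty).
\]
A change of frame and Duhamel's formula extend it to Eq.~(\ref{NS}). The time derivatives are bounded in $H^{-2}_{\rm loc}$. By the Aubin-Lions and Arzel\`a-Ascoli theorems, every subsequence has a further subsequence converging in the stated senses. As $W$ vanishes at infinity, the potentials converge in $L^1_{\rm loc}(dt;L^\infty_{\rm loc})$. The limit therefore solves Eq.~(\ref{NS}), and uniqueness identifies it. In particular, each $S_t$ is a homeomorphism of $\mathcal B_0$.

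\emph{Symmetries.} Let $\Gamma$ be the group of maps $(\gamma u)_j(x)=e^{i\alpha_j+iq\cdot x/h}u_j(x-y)$. Its Haar measure $d\gamma=dy\,dq\,d\alpha/[(2\pi h)^D(2\pi)^N]$ is invariant on both sides and under inversion. Equation (\ref{NS}) gives $S_t\gamma=\gamma_tS_t$, where $\gamma_t$ has $y+qt$ in place of $y$ and has its phases shifted by functions of $y,q,t$. The map $\gamma\mapsto\gamma_t$ preserves $d\gamma$. By Plancherel's theorem,
\begin{equation}\label{moyal}
\int|\langle\varphi,(\gamma u)_j\rangle|^2d\gamma=\|\varphi\|^2\|u_j\|^2 .
\end{equation}
For an orthonormal basis $\varphi_1,\varphi_2,\dots$ put $w(u)=\sum_{j,i}2^{-i}|\langle\varphi_i,u_j\rangle|^2$. This function is continuous on $\mathcal B$ and positive on $\mathcal B_0$, and $\int w(\gamma u)d\gamma=\|u\|^2$.

\emph{The limit measure.} Take any $u^l\in\mathcal B$ and $T_l\to\infty$, and define measures on $\mathcal B_0$ by
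\begin{equation}
\nu_l(\Phi)=\frac1{T_l}\int_0^{T_l}dt\int\Phi(\gamma S_tu^l)\,d\gamma,\qquad\Phi(0):=0 .
\end{equation}
Since $\nu_l(w)\le1$, a subsequence converges on $C_c(\mathcal B_0)$ to a Radon measure $\nu$ with $\nu(w)\le1$. Like each $\nu_l$, it is $\Gamma$-invariant. It is also $S_1$-invariant. Indeed, any $\Phi\in C_c(\mathcal B_0)$ obeys $|\Phi|\le Cw$, so that $\nu_l(\Phi\circ S_1)-\nu_l(\Phi)=O(1/T_l)$.

The measure $\nu$ need not be finite, but $w\nu$ is. Put $w_1=w\circ S_1$, which also satisfies $\int w_1(\gamma u)d\gamma=\|u\|^2$. For a $\Gamma$-invariant Borel function $g\ge0$, Tonelli's theorem and the invariance of $\nu$ give
\[
\nu(gw)=\iint g(u)\frac{w(u)w_1(\gamma u)}{\|u\|^2}d\gamma\,d\nu
=\iint g(u)\frac{w(\gamma^{-1}u)w_1(u)}{\|u\|^2}d\gamma\,d\nu=\nu(gw_1).
\]
Applying this to $g\circ S_1$ yields $\nu((g\circ S_1)w)=\nu(gw)$. Thus $S_1$ is an invertible map preserving the finite measure $w\nu$ on the $\Gamma$-invariant Borel sets.

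The sets $\mathcal A_{L,\epsilon}$ are $\Gamma$-invariant. They are open in norm, hence Borel, and for fixed $\epsilon$ they exhaust $\mathcal B_0$ as $L\to\infty$. By Birkhoff's theorem, almost every point of such a set returns to it with positive limiting frequency in both directions. Taking integer $L$ and rational $\epsilon$, we find that $\nu$-almost every state is recurrent. By Lemma~\ref{rec}, \emph{$\nu$ is carried by states with a single component}.

\subsection{Completion of the splitting}

Fix $j\ne k$ and a real $\varphi\in C_c^\infty$ equal to 1 on $|x|\le r+1$. Define
\[
J(u)=\int_0^1|\langle\varphi,(S_tu)_j\rangle|^2\,\|\varphi(S_tu)_k\|^2dt .
\]
Then $J=0$ $\nu$-almost everywhere. Moreover $J\le J_1J_2$, where
\[
J_1(u)=\sup_{0\le t\le1}|\langle\varphi,(S_tu)_j\rangle|^2,\qquad J_2(u)=\int_0^1\|\varphi(S_tu)_k\|^2dt .
\]
Both $J$ and $J_2$ are continuous on $\mathcal B$, and $J_2(0)=0$.

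The function $a(t)=\langle\varphi,(\gamma_tS_tu)_j\rangle$ satisfies
\[
ih\dot a=\langle(\tfrac12p^2-F_j\cdot x)\varphi,(\gamma_tS_tu)_j\rangle+\langle\varphi,(\gamma_t(VS_tu))_j\rangle .
\]
By Eq.~(\ref{moyal}), both $a$ and $\dot a$ are bounded in $L^2(d\gamma)$. Since $\sup_{[0,1]}|a|^2\le\int_0^1(2|a|^2+|\dot a|^2)dt$, we obtain $\nu_l(J_1)\le C$.

Let $0\le\zeta\le1$ be continuous, equal to 0 on $[0,\epsilon/2]$ and to 1 on $[\epsilon,\infty)$. Then $J\zeta(J_2)\in C_c(\mathcal B_0)$, and
\[
\nu_l(J)\le\nu_l\bigl(J\zeta(J_2)\bigr)+C\epsilon=o(1)+C\epsilon .
\]
Hence $\nu_l(J)\to0$ along the subsequence. On the other hand, Plancherel's theorem gives
\[
\int J(\gamma u)d\gamma=\int_0^1dt\iint n_j(t,x)n_k(t,x')\Bigl[\int\varphi(x+y)^2\varphi(x'+y)^2dy\Bigr]dx\,dx' .
\]
The bracket is bounded below by a positive constant for $|x-x'|\le r$. Since $u^l$ and $T_l$ were arbitrary, Eq.~(\ref{overlap}) follows.

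To prove Eq.~(\ref{split}), pass to the frame where $F_j=0$, and put
\[
E_j=\tfrac12\|pu_j\|^2+\tfrac12\int n_j\,W*n_j\,dx+\|W\|_\infty\ge\tfrac12\|pu_j\|^2 .
\]
Only the other branches can change this energy: $\dot E_j=-\mathrm{Re}\langle pu_j,(\nabla W*(n-n_j))u_j\rangle$. The Schwarz and Jensen inequalities give
\[
\frac d{dt}\sqrt{2E_j}\le\Bigl(\sum_{k\ne j}\iint|\nabla W(x-x')|^2n_j(x)n_k(x')\Bigr)^{1/2}.
\]
By Eq.~(\ref{overlap}) and the decay of $\nabla W$, the time average of the right side tends to zero. Thus $\|pu_j\|=o(t)$, and $\|xu_j(t)\|\le\|xu_j(0)\|+\int_0^t\|pu_j\|\,dt'=o(t^2)$. This proves Theorem~\ref{th2}. $\square$

\section{CONCLUSIONS}

Under uniform measurement forces, the no-split scenario of Ref.~\cite{geszti} exists as a metastable regime. For a sphere it extends all the way to $F=15GM^2/32R^2$, and below that force the logarithm of the optimal lifetime is of order $\sqrt{GM^3R}/\hbar$.

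It does not last for unlimited times. The mean position follows the averaged force forever, but the density ends up divided among the trajectories of linear quantum mechanics, to leading order in $t$ and with the weights $|c_j|^2$. In particular, the single trajectory in the model of Ref.~\cite{sahoo} is a transient. A short-range enhancement of gravity can raise $F_c$, but it cannot change this final state.

These results concern a rigid body and forces that are uniform and never switched off. They do not cover pointers of limited travel. The upper bounds and Theorem~\ref{th2} include the product state with which a measurement begins, whereas the lower bound is proved for a specially prepared state. Whether a slow switching-on reaches the same lifetime remains open, as do the exact exponent and the lifetime at $F=F_c$.

\appendix
\section{PROOF OF LEMMA \ref{comm}}

For numbers $P_1>P_2$, put $\alpha=\theta(P_1)-\theta(P_2)\in(0,\pi)$. Trigonometry gives
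\[
\sin\alpha=(P_1-P_2)s(P_1)s(P_2),\qquad\tau:=\tan(\alpha/2)\le(P_1-P_2)/2\kappa .
\]
Since $\alpha/\sin\alpha=(1+\tau^2)\tau^{-1}\arctan\tau\le1+\pi\tau/2$,
\[
1\le\frac{\theta(P_1)-\theta(P_2)}{(P_1-P_2)s(P_1)s(P_2)}\le1+\frac{|P_1-P_2|}\kappa .
\]
Insert this in $[e^{ik\cdot x},\theta]=e^{ik\cdot x}(\theta(P)-\theta(P+hk_\xi))$, use $e^{ik\cdot x}s(P+hk_\xi)=s(P)e^{ik\cdot x}$, and integrate against $\hat g$. The result is Eq.~(\ref{c1}).

Next, $z\arctan z\ge z^2/(1+z^2)$ implies $1\le\kappa s^2+\Omega/\kappa$. The product rule gives
\[
\|(P+i\kappa)g\varphi\|\le\bigl(\|g\|_\infty+h\|g'\|_\infty/\kappa\bigr)\|(P+i\kappa)\varphi\| .
\]
Since $\|s^{-1}\varphi\|=\kappa^{-1/2}\|(P+i\kappa)\varphi\|$, duality shows that the same constant bounds $\|sgf\|/\|sf\|$. These two facts give Eq.~(\ref{c2}).

Finally, $mPm^{-1}=P+i\beta$, so the conjugated Hamiltonian acquires the terms $-\frac12\beta^2+\frac i2\{P,\beta\}$. The transverse kinetic energy and the transverse uniform force commute with $m$ and $\theta$. Using
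\[
\{\theta,\{P,\beta\}\}=2\{\Omega,\beta\}-ih[\beta',\theta],\qquad\{\Omega,b^2\}=2b\Omega b+[b,[b,\Omega]],
\]
we find
\begin{equation}\label{exact}
\dot Q=\Bigl\langle f,\Bigl(F_\xi s^2+\frac ih[V-U,\theta]+\frac2hb\Omega b+\frac1h[b,[b,\Omega]]\Bigr)f\Bigr\rangle .
\end{equation}
The Fourier components of the last term involve
\[
[e^{ik\xi},[e^{il\xi},\Omega]]=e^{i(k+l)\xi}\bigl(\Omega(P+hk+hl)-\Omega(P+hk)-\Omega(P+hl)+\Omega(P)\bigr).
\]
We have $0\le\Omega''\le2s^2$ and $s(P_1)\le(1+|P_1-P_2|/\kappa)s(P_2)$. The second difference is therefore at most
\[
2h^2|kl|\,(1+h|k|/\kappa)^2(1+h|l|/\kappa)^2\,s(P+hk+hl)\,s(P)
\]
in modulus. Integration against $\hat b(k)\hat b(l)$ gives
\[
|\langle f,[b,[b,\Omega]]f\rangle|\le8h^2\bigl([b]_1+h^2[b]_3/\kappa^2\bigr)^2\|sf\|^2 .
\]
Inserting this bound, and Eq.~(\ref{c1}) for $g=U$, in Eq.~(\ref{exact}) proves Eq.~(\ref{c3}). $\square$

\end{document}
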